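\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cyl}{cyl}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\I}{\mathcal{I}_{\Omega}}
\newcommand{\Cinf}{\mathcal{C}_\infty}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sm}{\smallsetminus}

\title{A short proof of the law of large numbers for the maximal flow\\
through a domain of $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} Give i.i.d.\ capacities to the edges of $\ZZ^d/n$, and let
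$\phi_n$ be the maximal flow between two parts of the boundary of a domain
$\Om$. Cerf and Th\'eret proved that $\phi_n/n^{d-1}$ converges almost surely
to the value of a continuous min-cut problem, and determined when this value
is positive. We give a short proof of their theorem. We show that the flow
constant is the support function of the set of the means of stationary
streams. One weak compactness lemma, applied to a maximal stream and to a
minimal cutset, then gives the upper and the lower bound. The uniqueness of
the infinite cluster replaces Zhang's estimate on the size of minimal cutsets,
and a convolution replaces the polyhedral approximation. The boundary of
$\Om$ only needs to be Lipschitz.

\section{First definitions and main result}

We keep the setting of \cite{CT}. Let $d\geq2$. The nearest neighbour edges
$e$ of $\ZZ^d/n$ carry independent capacities $t(e)$ with a common law
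$\Lambda$ on $[0,+\infty[$. No assumption is made on the dependence between
the capacities attached to different values of $n$.

Let $\Om\subset\RR^d$ be open, bounded and connected, let $\Ga=\partial\Om$,
and let $\Ga^1,\Ga^2$ be non-empty relatively open subsets of $\Ga$. With
$d_\infty$ denoting the $L^\infty$-distance, their discrete versions are
\begin{align*}
\Om_n&=\{x\in\ZZ^d/n \,:\, d_\infty(x,\Om)<1/n\},\\
\Ga_n&=\{x\in\Om_n \,:\, x\text{ has a neighbour outside }\Om_n\},\\
\Ga_n^j&=\{x\in\Ga_n \,:\, d_\infty(x,\Ga^j)<1/n,\
 d_\infty(x,\Ga^{3-j})\geq1/n\},\qquad j=1,2.
\end{align*}
Let $\phi_n$ be the maximal flow from $\Ga^1_n$ to $\Ga^2_n$ through the edges
having both endpoints in $\Om_n$. We write $p_c(d)$ for the threshold of bond
percolation on $\ZZ^d$. The constant $\phi_\Om$ below is defined in
Section~\ref{seccont}.

\begin{thm}\label{main}
Assume that $\Om$ is a Lipschitz domain, that $d(\Ga^1,\Ga^2)>0$, and that the
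relative boundaries of $\Ga^1$ and $\Ga^2$ in $\Ga$ are $\Hd$-negligible.
Assume that $\int e^{\theta x}\,d\Lambda(x)<\infty$ for some $\theta>0$. Then
$\phi_\Om$ is finite and
$$\lim_{n\to\infty}\frac{\phi_n}{n^{d-1}}=\phi_\Om\qquad\text{a.s.}$$
Furthermore, $\phi_\Om>0$ if and only if $\Lambda(\{0\})<1-p_c(d)$.
\end{thm}

\begin{rem}
This is Theorem 1 of \cite{CT}, with the same limit. There, $\Ga$ is also
required to lie in finitely many transverse hypersurfaces of class $C^1$. We
do not need this hypothesis.
\end{rem}

The hypotheses of Theorem~\ref{main} are in force throughout. The letter $C$
denotes constants which do not depend on $n$.

\section{Computation of $\phi_\Om$}

\subsection{Max-flow min-cut theorem}

We dilate the graph by $n$ and work on $\ZZ^d$, with canonical basis
$(\be_i)$. Until Section~\ref{secas} only the law of each $\phi_n$ matters, so
we use a single family of capacities, defined on the canonical product space.
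Let $T_z$ be the shift which moves the origin to $z$, and let $t_i$ be the
capacity of the edge from $0$ to $\be_i$. The edge from $z$ to $z+\be_i$ has
then capacity $t_i\circ T_z$.

A \emph{stream} is a family $f=(f_i(z))_{1\leq i\leq d,\,z\in\ZZ^d}$ with
$|f_i(z)|\leq t_i\circ T_z$. For $u:\ZZ^d\to\RR$ we put
$$\nabla_iu(z)=u(z+\be_i)-u(z),\qquad
\di f(z)=\sum_i\big(f_i(z)-f_i(z-\be_i)\big),$$
and, when $f$ or $u$ has finite support,
\begin{equation}\label{parts}
\langle f,u\rangle=\sum_z u(z)\di f(z)=-\sum_{z,i}f_i(z)\nabla_iu(z).
\end{equation}
For a function $w$ on $\RR^d$ we write $w_n(z)=w(z/n)$.

Let $V\subset\ZZ^d$ be finite. We denote by $\partial V$ the set of its
vertices which have a neighbour outside $V$. An edge is \emph{in $V$} if both
its endpoints are, and a stream is \emph{in $V$} if it vanishes on the other
edges. Let $V^1,V^2$ be disjoint subsets of $\partial V$. A function $u$ is
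\emph{separating} if $u=1$ on $V^1$ and $u=0$ on $V^2$. If in addition it
takes only the values $0$ and $1$, its \emph{cutset} $E(u)$ is the set of the
edges in $V$ along which $u$ changes. The max-flow min-cut theorem says that
the maximal flow $\phi$ from $V^1$ to $V^2$ in $V$ is the minimum of
$\sum_{e\in E(u)}t(e)$ over such functions. It is carried by a \emph{maximal
stream} $f$ in $V$, which satisfies
\begin{equation}\label{maxflow}
\di f=0\text{ outside }V^1\cup V^2,\qquad
\langle f,w\rangle=\phi\quad\text{for every separating }w.
\end{equation}
Both optimizers can be chosen measurably: take the first minimal cutset in a
fixed order, and the maximal stream of least Euclidean norm.

The flow $\phi_n$ corresponds to $V_n=n\Om_n$ and $V_n^j=n\Ga_n^j$. We note
that
\begin{equation}\label{near}
z\in\partial V_n\quad\Longrightarrow\quad d_\infty(z/n,\Ga)<1/n.
\end{equation}
Indeed, the open cube of radius $1/n$ around $z/n$ meets $\Om$. It also
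contains the midpoint of an edge leaving $\Om_n$, and this midpoint is not in
$\Om$.

\subsection{Definition of $\nu$}

Let $v$ be a unit vector, let $A$ be a closed $(d-1)$-dimensional unit cube
centered at $0$ and orthogonal to $v$, and let $\cyl(A,h)=A+[-h,h]v$. In
$V=\ZZ^d\cap n\cyl(A,h)$, let $\tau_n(A,h)$ be the maximal flow from
$\{z\in\partial V:z\cdot v>0\}$ to $\{z\in\partial V:z\cdot v<0\}$. As in
\cite{CT}, we start from the definition of the flow constant and from the
criterion for its positivity.

\begin{thm}[{\cite[Propositions 3.5 and 3.7]{RT}}]\label{thmnu}
The limit $\nu(v)=\lim_{n}\EE[\tau_n(A,h)]/n^{d-1}$ exists and depends neither
on $A$ nor on $h>0$. If $\Lambda(\{0\})<1-p_c(d)$, then $\nu(v)>0$ for every
$v$. Otherwise $\nu\equiv0$.
\end{thm}

The criterion goes back to \cite{CC} and \cite{Z00}. We extend $\nu$ to
$\RR^d$ by positive homogeneity. This extension is even and convex, as
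Proposition~\ref{dual} will show again. We write $\nu_{\min}$ and $\nu_{\max}$
for its extreme values on the unit sphere.

\subsection{Continuous min-cut}\label{seccont}

Let $F\subset\Om$ have finite perimeter in $\Om$. Since $\Om$ is Lipschitz,
$F$ and $\Om\sm F$ have finite perimeter in $\RR^d$ \cite[Theorem 3.87]{AFP}.
Denoting by $\partial^*F$ the reduced boundary and by $v_F$ the exterior
normal, we set
$$\I(F)=\int_{(\Om\cup\Ga^2)\cap\partial^*F}\nu(v_F)\,d\Hd
+\int_{\Ga^1\cap\partial^*(\Om\sm F)}\nu(v_{\Om\sm F})\,d\Hd,
\qquad \phi_\Om=\inf_F\I(F).$$
In particular $\phi_\Om\leq\I(\varnothing)\leq\nu_{\max}\Hd(\Ga)<\infty$.

The boundary terms can be seen as an ordinary perimeter in a larger open set.
For a function $g$ of bounded variation, let $\nu(Dg)$ be the measure
$\nu(dDg/d|Dg|)\,|Dg|$. Given disjoint bounded open sets $U_1\supset\Ga^1$ and
$U_2\supset\Ga^2$, we put
\begin{equation}\label{defW}
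W=\Om\cup U_1\cup U_2,\qquad \widetilde F=F\cup(U_1\sm\Om).
\end{equation}
The set $\widetilde F$ coincides with $F$ in $\Om\cup U_2$, and with the
complement of $\Om\sm F$ in $U_1$. Therefore
\begin{equation}\label{extend}
0\leq\int_W\nu(D\one_{\widetilde F})-\I(F)
\leq\nu_{\max}\sum_{j=1,2}\Hd\big((\Ga\cap U_j)\sm\Ga^j\big).
\end{equation}
Since $\Ga^j$ is open in $\Ga$, we may take for $U_j$ a union of small open
balls centered on $\Ga^j$ such that $U_j\cap\Ga=\Ga^j$. We call this choice
\emph{exact}. It makes the right-hand side of (\ref{extend}) vanish, and it
makes $W$ connected.

\section{State of the art}

\subsection{Existing laws of large numbers}

Straight boxes were treated by Kesten \cite{K}, Zhang \cite{Z18}, and
Rossignol and Th\'eret \cite{RT}. Garet \cite{Ga} treated the flow from a
convex set to infinity in the plane.

We know two proofs for a general domain, both due to Cerf and Th\'eret. The
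first one occupies three papers. The lower bound \cite{CTinf} uses Zhang's
estimate \cite{Z18} on the number of edges of a minimal cutset to obtain
compactness, followed by a Vitali covering and a surgery on cutsets. The upper
bound \cite{CTsup} glues cutsets along a polyhedral surface. The two bounds
are matched in \cite{CT} by a polyhedral approximation. The second proof
\cite{CT14}, for bounded capacities, replaces \cite{CTsup} by a study of the
weak limits of maximal streams. It keeps the techniques of \cite{CTinf} and
the polyhedral approximation. For random interfacial energies bounded above
and below by positive constants, a $\Gamma$-convergence theorem with boundary
conditions is given in \cite{BR}. That hypothesis excludes edges of null
capacity.

The proof below uses none of these results, apart from Theorem~\ref{thmnu}.
On the other hand, it does not give the large deviation estimates of
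\cite{CTinf,CTsup}.

\subsection{Sketch of the proof}

We look at an optimizer from a vertex close to a macroscopic point $x$, and we
take a weak limit. A maximal stream becomes a stationary stream, and this
gives the upper bound on $\EE\phi_n$. A minimal cutset becomes a function
which is constant on the infinite cluster of the edges of positive capacity.
Testing it against stationary streams gives the lower bound. A concentration
inequality concludes.

The idea of bounding the flow through weak limits of maximal streams comes
from \cite{CT14}. The limit that we use is the two-scale convergence in the
mean of Bourgeat, Mikeli\'c and Wright \cite{BMW}, in the unfolded form of
Neukamm and Varga \cite{NV}. Two-scale limits which are constant on the
infinite cluster appear in the study of random conductances \cite{Fa,MP}. In
periodic media, dual formulas for the surface tension in terms of divergence
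free fields are known \cite{ChT,ChK}, and Proposition~\ref{dual} is their
stationary counterpart. Shifted mollifiers are a standard device in Lipschitz
domains. Deriving concentration from the size of a cutset is also done in
\cite{Z18,RT}. Here a crude bound on this size is enough, and it is trivial
when $d\geq3$.

\subsection{Classical tools}

Besides Theorem~\ref{thmnu} and the basic theory of functions of bounded
variation, we use the following facts.
\begin{itemize}
\item[(a)] Supercritical bond percolation has a.s.\ exactly one infinite
cluster. In the subcritical phase, the radius of a cluster has an exponential
tail. In the plane, $p_c=1/2$ and there is no infinite cluster at $1/2$
\cite[Theorems 8.1, 5.4, 11.11 and Lemma 11.12]{Gr}.
\item[(b)] The coarea formula \cite{AB}: if $\nu$ is a norm and $u\in BV(W)$
takes its values in $[0,1]$, then almost every set $\{u>a\}$ has finite
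perimeter in $W$, and
$\int_W\nu(Du)=\int_0^1\int_W\nu(D\one_{\{u>a\}})\,da$.
\item[(c)] Talagrand's inequality \cite[Corollary 4.10]{L}: if $X$ is a convex
or concave function of independent variables with values in $[0,M]$, which is
$\ell$-Lipschitz for the Euclidean norm, and if $m$ is a median of $X$, then
$\PP(|X-m|\geq r)\leq4\exp\big(-r^2/(4M^2\ell^2)\big)$.
\end{itemize}

\section{Stationary streams: a dual formula for $\nu$}

A \emph{stationary stream} is a random vector $s=(s_1,\dots,s_d)$ such that,
almost surely,
$$|s_i|\leq t_i\quad(1\leq i\leq d),\qquad
\sum_i(s_i-s_i\circ T_{-\be_i})=0.$$
In other words, $(s_i\circ T_z)_{i,z}$ is a stream whose divergence vanishes
everywhere. Let
$$K=\{\EE s\,:\,s\text{ is a stationary stream}\},\qquad
\kappa(p)=\sup_{q\in K}q\cdot p\quad(p\in\RR^d).$$
The set $K$ is bounded and convex, and $K=-K$.

\begin{lem}\label{compact}
Let $g_n(z)$, $n\geq1$, $z\in\ZZ^d$, be random variables which are uniformly
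bounded in $L^2(\PP)$. There is a map $x\mapsto G_x$ in
$L^2_{\rm loc}(\RR^d;L^2(\PP))$ such that, along a subsequence, for all
$\psi\in C_c(\RR^d)$ and $Y\in L^2(\PP)$,
\begin{equation}\label{twoscale}
\frac1{n^d}\sum_z\psi(z/n)\,\EE\big[g_n(z)\,(Y\circ T_z)\big]
\longrightarrow\int\psi(x)\,\EE[G_xY]\,dx.
\end{equation}
We write $g_n\rightharpoonup G$. This convergence is linear and has the
following properties.
\begin{itemize}
\item[(i)] For $y\in\ZZ^d$, $g_n(\cdot+y)\rightharpoonup G\circ T_y$. If
$g_n(z)=Z\circ T_z$ for a fixed variable $Z$, then $G_x=Z$.
\item[(ii)] Let $O$ be open. If, for each compact $L\subset O$, we have
$g_n\geq0$ on $\ZZ^d\cap nL$ for $n$ large, then $G_x\geq0$ a.s.\ for almost
every $x\in O$.
\end{itemize}
\end{lem}

\begin{proof}
Put $G^n_x=g_n(\lfloor nx\rfloor)\circ T_{-\lfloor nx\rfloor}$. This sequence
is bounded in $L^2(B;L^2(\PP))$ for each ball $B$, so a subsequence has a weak
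limit $G$ on every ball. The shifts preserve $\PP$, hence the left-hand side
of (\ref{twoscale}) equals
$\int\psi(\lfloor nx\rfloor/n)\,\EE[G^n_xY]\,dx$, and (\ref{twoscale})
follows. For (i), change $z$ into $z-y$ in the sum and apply (\ref{twoscale})
to $Y\circ T_{-y}$; in the second assertion $G^n_x=Z$. For (ii), take
$\psi\geq0$ supported in $O$ and $Y\geq0$.
\end{proof}

\begin{lem}\label{streams}
Let $D$ be a bounded open set whose boundary has null Lebesgue measure. Let
$f_n$ be random streams such that $f_n(z)=0$ when $d(z/n,D)>C/n$, and
$\di f_n(z)=0$ when $d(z/n,\partial D)>C/n$. Then, for every
$w\in C^\infty(\RR^d)$,
$$\limsup_{n\to\infty}n^{1-d}\,\EE\langle f_n,w_n\rangle
\leq\int_D\kappa(\nabla w)\,dx.$$
\end{lem}

\begin{proof}
We may assume that $w$ has compact support. Take a subsequence which realizes
the upper limit and along which $f_n\rightharpoonup S$, coordinate by
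coordinate. By (i) and (ii), the capacity constraints and the equation
$\di f_n=0$ pass to the limit. Thus $S_x$ is a stationary stream for almost
every $x\in D$, and $S_x=0$ for almost every $x\notin D$. Since
$n\nabla_iw_n(z)-\partial_iw(z/n)\to0$ uniformly, (\ref{parts}) and
(\ref{twoscale}) with $Y=1$ give
$$n^{1-d}\,\EE\langle f_n,w_n\rangle\longrightarrow
-\int_D\EE[S_x]\cdot\nabla w(x)\,dx.$$
It remains to note that $-\EE[S_x]\in K$.
\end{proof}

\begin{prop}\label{dual}
We have $\nu=\kappa$.
\end{prop}

\begin{proof}
Fix a unit vector $v$ and $0<h<1$. Let $D$ be the interior of $\cyl(A,h)$, let
$V=\ZZ^d\cap n\overline D$, and let $u_n$ define a minimal cutset for
$\tau_n=\tau_n(A,h)$. The function $w(x)=\frac12+\frac{x\cdot v}{2h}$ maps
$\overline D$ to $[0,1]$. For $n$ large, a vertex of $\partial V$ is of one of
two kinds. Either it is within distance $1$ of the top or the bottom of $nD$,
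and then $|u_n-w_n|\leq1/(2hn)$ at this vertex. Or it is one of the at most
$Chn^{d-1}$ vertices within distance $1$ of the lateral faces, with $C$
independent of $h$. For any random stream $f$ we have
$\EE|\di f(z)|\leq2d\,\EE t_1$. Hence, if $f$ is in $V$ and its divergence
vanishes outside $\partial V$,
\begin{equation}\label{flat}
\big|\EE\langle f,u_n\rangle-\EE\langle f,w_n\rangle\big|
\leq\big(Ch+o(1)\big)\,n^{d-1}.
\end{equation}

First take for $f$ a maximal stream, so that $\langle f,u_n\rangle=\tau_n$. As
$D$ has volume $2h$, Lemma~\ref{streams} and (\ref{flat}) yield
$\nu(v)\leq\kappa(v)+Ch$.

Next take for $f$ the restriction to the edges in $V$ of a stationary stream
with mean $-q\in K$. By (\ref{parts}), we have $\langle f,u_n\rangle\leq\tau_n$
and $n^{1-d}\,\EE\langle f,w_n\rangle\to q\cdot v$. So
$q\cdot v\leq\nu(v)+Ch$ for every $q\in K$. We conclude by sending $h$ to $0$.
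\end{proof}

\section{Smooth approximation:
$\limsup\EE[\phi_n]/n^{d-1}\leq\phi_\Om$}

\begin{lem}\label{smooth}
Let $F\subset\Om$ have finite perimeter and let $\eps>0$. There is a function
$w\in C_c^\infty(\RR^d)$, equal to $1$ near $\overline{\Ga^1}$ and to $0$ near
$\overline{\Ga^2}$, such that $\int_\Om\nu(\nabla w)\,dx\leq\I(F)+2\eps$.
\end{lem}

\begin{proof}
In (\ref{defW}), take for $U_j$ the open $r$-neighbourhood of $\Ga^j$. As
$r\downarrow0$, the set $(\Ga\cap U_j)\sm\Ga^j$ decreases to the relative
boundary of $\Ga^j$, which is negligible. Let $g=\one_{\widetilde F}$, and let
$m$ be the measure $\nu(Dg)$ on $W$. By (\ref{extend}), we can fix $r$ so that
$U_1\cap U_2=\varnothing$ and $m(W)\leq\I(F)+\eps$.

We smooth $g$ by averaging it on the outer side of $\Ga$ near
$\overline{\Ga^1}\cup\overline{\Ga^2}$, and on the inner side elsewhere. Near
each point of $\Ga$, the set $\Om$ is the subgraph of a Lipschitz function.
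There is therefore an open cone of directions which point strictly outward at
all the nearby points of $\Ga$, and the opposite cone points inward. So each
$y\in\overline\Om$ is the center of an open ball $B$ for which there is a
closed ball $Q$ of positive radius such that, for all small $\delta>0$:
\begin{itemize}
\item if $y\in\overline{\Ga^j}$, then $\overline B\subset U_j$, and
$x+\delta Q\subset U_j\sm\overline\Om$ for all $x\in B\cap\Ga$;
\item if $y\notin\overline{\Ga^1}\cup\overline{\Ga^2}$, then $B$ does not meet
$\overline{\Ga^1}\cup\overline{\Ga^2}$, and $x+\delta Q\subset\Om$ for all
$x\in B\cap\Om$.
\end{itemize}
In both cases, $x+\delta Q\subset W$ for $x\in B\cap\Om$ and $\delta$ small.
Cover $\overline\Om$ by finitely many such balls $B_k$. Choose non-negative
functions $\chi_k\in C_c^\infty(B_k)$ whose sum is at most $1$, and equals $1$
near $\overline\Om$. Let $\rho_k$ be a smooth probability density supported in
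$Q_k$, and set
$$g_k(x)=\int g(x+\delta a)\rho_k(a)\,da,\qquad w=\sum_k\chi_k\,g_k.$$
If $x\in\overline{\Ga^1}\cap B_k$, then $B_k$ is centered on
$\overline{\Ga^1}$, and the compact set $x+\delta Q_k$ lies in the open set
$U_1\sm\overline\Om$, where $g=1$. So $g_k=1$ near $x$. It follows that $w=1$
near $\overline{\Ga^1}$. In the same way $w=0$ near $\overline{\Ga^2}$.

In $\Om$ we have $\sum_k\nabla\chi_k=0$, whence
$$\nabla w=\sum_k\chi_k\nabla g_k+\sum_k(g_k-g)\nabla\chi_k.$$
The second sum tends to $0$ in $L^1(\Om)$ as $\delta\to0$. For
$x\in B_k\cap\Om$, the vector $\nabla g_k(x)$ is an integral of $Dg$ over
$x+\delta Q_k\subset W$. Since $\nu$ is convex and homogeneous, Jensen's
inequality and Fubini's theorem give
$$\int_\Om\chi_k\,\nu(\nabla g_k)\,dx\leq
\int_W\int\chi_k(y-\delta a)\rho_k(a)\,da\,dm(y)
\ \underset{\delta\to0}{\longrightarrow}\ \int_W\chi_k\,dm.$$
Summing over $k$ and using the subadditivity of $\nu$, we obtain
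$\limsup_{\delta\to0}\int_\Om\nu(\nabla w)\,dx\leq m(W)$.
\end{proof}

Let $w$ be given by Lemma~\ref{smooth}, and let $f_n$ be a maximal stream for
$\phi_n$. For $n$ large, $w_n$ is separating, so that
$\phi_n=\langle f_n,w_n\rangle$ by (\ref{maxflow}). Thanks to (\ref{near}),
Lemma~\ref{streams} applies with $D=\Om$. Together with
Proposition~\ref{dual}, it gives
$\limsup\EE[\phi_n]/n^{d-1}\leq\I(F)+2\eps$. As $F$ and $\eps$ are arbitrary,
\begin{equation}\label{upper}
\limsup_{n\to\infty}\EE[\phi_n]/n^{d-1}\leq\phi_\Om.
\end{equation}

\section{Minimal cutsets: $\liminf\EE[\phi_n]/n^{d-1}\geq\phi_\Om$}

There is nothing to prove if $\nu\equiv0$, so we assume in this section that
$\Lambda(\{0\})<1-p_c(d)$. By Theorem~\ref{thmnu} and Proposition~\ref{dual},
$\nu$ is a norm and $K$ is a neighbourhood of $0$. We call an edge \emph{open}
if its capacity is positive. Let $\mathcal C(z)$ be the open cluster of $z$,
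and let $\Cinf$ be the unique infinite open cluster.

\begin{lem}\label{finite}
Every $q\in K$ is the mean of a stationary stream which vanishes on
$\{0\notin\Cinf\}$.
\end{lem}

\begin{proof}
Let $s$ be a stationary stream with mean $q$. It is carried by the open edges,
so $s\one_{\{0\in\Cinf\}}$ is a stationary stream too. For every bounded
random vector $Y$,
$$\sum_i\EE\big[s_i\,(Y\circ T_{\be_i}-Y)\big]
=\EE\Big[Y\sum_i(s_i\circ T_{-\be_i}-s_i)\Big]=0.$$
Let $Y$ be the barycenter of $\mathcal C(0)$ if $|\mathcal C(0)|\leq k$, and
let $Y=0$ otherwise. When $t_i>0$, the vertices $0$ and $\be_i$ have the same
cluster, so that
$Y\circ T_{\be_i}-Y=-\be_i\one_{\{|\mathcal C(0)|\leq k\}}$. Thus
$\EE[s\one_{\{|\mathcal C(0)|\leq k\}}]=0$. Letting $k\to\infty$, we get
$\EE[s\one_{\{0\in\Cinf\}}]=q$.
\end{proof}

We now make an exact choice of $U_1,U_2$ in (\ref{defW}). Let
$u_n:V_n\to\{0,1\}$ define a minimal cutset for $\phi_n$. We extend it by
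$u_n(z)=\one_{U_1}(z/n)$ for $z\notin V_n$.

\medskip\noindent
{\bf First step: the extension creates no interface inside $W$.}
Let $L\subset W$ be compact. We claim that, for $n$ large, if $z/n\in L$ and
$\nabla_iu_n(z)\neq0$, then the edge from $z$ to $z+\be_i$ is in $V_n$. For
$n$ large, the closed cube of radius $2/n$ around any $z/n\in L$ lies in one
of the sets $\Om$, $U_1$, $U_2$. If it lies in $\Om$, the claim is clear.
Suppose that it lies in $U_j$, and that an endpoint of the edge is outside
$V_n$. At this endpoint, $u_n=\one_{\{j=1\}}$. The other endpoint is either
outside $V_n$ too, or in $\partial V_n$. In the latter case it belongs to
$V_n^j$, by (\ref{near}) and because $U_j\cap\Ga=\Ga^j$. In both cases $u_n$
takes the same value at the two endpoints, which proves the claim.

Consider the deterministic measure
$$\mu_n=n^{1-d}\sum_{z,i\,:\,z,\,z+\be_i\in V_n}
\EE\big[(t_i\circ T_z)\,|\nabla_iu_n(z)|\big]\,\delta_{z/n}.$$
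Its mass is $\EE[\phi_n]/n^{d-1}$, which is bounded by (\ref{upper}). By the
claim, if $\psi\in C_c^\infty(W)$ is non-negative and if $Y_1,\dots,Y_d$ are
random variables with $|Y_i|\leq t_i$, then for $n$ large
\begin{equation}\label{test}
n^{1-d}\sum_{z,i}\psi(z/n)\,\EE\big[\nabla_iu_n(z)\,(Y_i\circ T_z)\big]
\leq\int\psi\,d\mu_n.
\end{equation}
We pass to a subsequence along which the masses tend to their lower limit,
$\mu_n$ converges weakly to a measure $\mu$, and $u_n\rightharpoonup G$. It is
enough to prove that $\phi_\Om\leq\mu(W)$.

\medskip\noindent
{\bf Second step: the limit is constant on the infinite cluster.}
Divide (\ref{test}) by $n$ and let $n\to\infty$. By Lemma~\ref{compact}(i),
$$\int\psi(x)\sum_i\EE\big[(G_x\circ T_{\be_i}-G_x)\,Y_i\big]\,dx\leq0.$$
Changing $Y$ into $-Y$ shows that this is an equality. As $\psi$ and $Y$ are
arbitrary, for almost every $x\in W$ we have
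$t_i\,(G_x\circ T_{\be_i}-G_x)=0$ a.s.\ for every $i$. Fix such an $x$. Almost
surely, the function $z\mapsto G_x\circ T_z$ is constant on each open cluster.
Its value on $\Cinf$ is a shift invariant random variable. By ergodicity, it
is a.s.\ equal to the number
$$u(x)=\EE[G_x\mid0\in\Cinf].$$
By Lemma~\ref{compact}(ii), almost everywhere, $0\leq u\leq1$ on $W$, $u=1$ on
$U_1\sm\overline\Om$ and $u=0$ on $U_2\sm\overline\Om$.

\medskip\noindent
{\bf Third step: testing against a stationary stream.}
Let $q\in K$, and let $s$ be given by Lemma~\ref{finite}. The stream
$(s_i\circ T_z)$ has null divergence, so (\ref{parts}) gives
$\sum_{z,i}(s_i\circ T_z)\nabla_i(\psi_nu_n)(z)=0$. Moreover
$$\nabla_i(\psi_nu_n)(z)=\psi_n(z)\nabla_iu_n(z)
+u_n(z+\be_i)\nabla_i\psi_n(z).$$
For $Y=s$, the left-hand side of (\ref{test}) is therefore equal to
$$-n^{1-d}\sum_{z,i}\nabla_i\psi_n(z)\,
\EE\big[u_n(z+\be_i)\,(s_i\circ T_z)\big]
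\longrightarrow
-\sum_i\int\partial_i\psi(x)\,\EE\big[(G_x\circ T_{\be_i})\,s_i\big]\,dx.$$
If $s_i\neq0$, then $\be_i\in\Cinf$, and so $G_x\circ T_{\be_i}=u(x)$. We have
proved that
$$-\int u\;q\cdot\nabla\psi\,dx\leq\int\psi\,d\mu
\qquad\text{for all }q\in K\text{ and all }\psi\in C_c^\infty(W),\ \psi\geq0.$$
That is, $q\cdot Du\leq\mu$ in the sense of distributions on $W$. Since $K$ is
a neighbourhood of $0$, it follows that $u\in BV(W)$ and that $Du=\xi\mu$ on
$W$ for a bounded vector field $\xi$. Letting $q$ run over a countable dense
subset of $K$, we get $\nu(\xi)=\kappa(\xi)\leq1$ $\mu$-almost everywhere.
Hence $\int_W\nu(Du)\leq\mu(W)$.

For $0<a<1$, the set $\{u>a\}$ coincides, up to a negligible set, with
$\widetilde{F_a}$, where $F_a=\Om\cap\{u>a\}$. By (\ref{extend}) and the
coarea formula,
$$\phi_\Om\leq\int_0^1\I(F_a)\,da=\int_W\nu(Du)\leq\mu(W).$$
Together with (\ref{upper}), this proves that, in all cases,
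\begin{equation}\label{mean}
\lim_{n\to\infty}\EE[\phi_n]/n^{d-1}=\phi_\Om.
\end{equation}

\section{Almost sure convergence}\label{secas}

The estimates of this section concern one value of $n$ at a time, and they are
combined by the Borel--Cantelli lemma. The joint law of the $\phi_n$ thus plays
no role. Fix a function $w$ as in Lemma~\ref{smooth}, and let $f_n$ be a
maximal stream. For $n$ large,
\begin{equation}\label{apriori}
\phi_n=\langle f_n,w_n\rangle\leq\frac Cn\sum_{e\text{ in }V_n}t(e).
\end{equation}
In particular, $\phi_n/n^{d-1}$ is bounded in $L^2$.

We first dispose of the case $d=2$, $\Lambda(\{0\})\geq1/2$, in which
$\phi_\Om=0$. Fix $k\geq1$. For $n$ large, an open cluster with at most $k$
vertices cannot meet both $V_n^1$ and $V_n^2$. The sum of $\di f_n$ over a
finite open cluster is zero, so the restriction of $f_n$ to such a cluster
contributes nothing to $\langle f_n,w_n\rangle$. Hence, with $C$ independent
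of $k$,
$$\frac{\phi_n}n\leq\frac C{n^2}\sum_{z\in V_n}\sum_i
(t_i\circ T_z)\,\one_{\{|\mathcal C(z)|>k\}}.$$
The terms of this sum have a finite range of dependence, so the right-hand
side has variance $O(n^{-2})$. By Chebyshev's inequality and the
Borel--Cantelli lemma,
$\limsup\phi_n/n\leq C\,\EE[t_1\one_{\{|\mathcal C(0)|>k\}}]$ a.s. This bound
tends to $0$ as $k\to\infty$, because there is no infinite open cluster.

In the remaining cases, we put $M=(\log n)^2$ and $N=n^{2d-5/2}$. Let
$\mathcal G_n$ be the event that all the edges in $V_n$ have capacity at most
$M$, and that some minimal cutset has at most $N$ edges.

\begin{lem}\label{size}
If $d\geq3$, or if $d=2$ and $\Lambda(\{0\})<1/2$, then
$\sum_n\PP(\mathcal G_n^c)<\infty$.
\end{lem}

\begin{proof}
The bound on the capacities fails with probability at most
$Cn^de^{-\theta M}$, which is summable. If $d\geq3$ we are done, since for $n$
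large there are fewer than $N$ edges in $V_n$.

Let $d=2$. Choose $\delta>0$ with $\Lambda([0,\delta])<1/2$. Call an edge
\emph{light} if $t(e)\leq\delta$, and \emph{heavy} otherwise. The duals of the
light edges form a subcritical percolation. Outside an event of summable
probability, all the capacities in $V_n$ are at most $M$, and all the clusters
of this dual percolation which cross an edge in $V_n$ have diameter at most
$M$. Assume that this holds, and let $E=E(u)$ be a minimal cutset with the
fewest edges.

We claim that, for each $e\in E$, the square of radius $2M$ around the
midpoint of $e$ meets $\partial V_n$ or a heavy edge of $E$. Suppose not. Then
all the lattice points of this square are in $V_n\sm\partial V_n$. Among the
duals of the light edges of $E$, let $H$ be the connected component which
contains the dual of $e$. Its diameter is at most $M$, so each vertex of $H$
is the center of a face lying in the square. The function $u$ changes along an
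even number of sides of this face, and these sides are light edges of $E$. All
the degrees in $H$ are therefore even, and $H$ contains a circuit. Replace $u$
by $1-u$ inside this circuit. The new function is separating, and its cutset
is $E$ minus the edges crossed by the circuit. This contradicts the choice of
$E$.

Since $\Ga$ is Lipschitz, (\ref{near}) gives $|\partial V_n|\leq Cn$. By
(\ref{apriori}), the number of heavy edges of $E$ is at most
$\phi_n/\delta\leq CnM$. The claim now yields $|E|\leq CnM^3$, which is less
than $N=n^{3/2}$ for $n$ large.
\end{proof}

For $n$ large, define
$$\widehat\phi_n=\min\Big\{\sum_{e\in E}\min(t(e),M)\,:\,
E\text{ is a cutset in }V_n,\ |E|\leq N\Big\}.$$
This is a concave and $\sqrt N$-Lipschitz function of the variables
$\min(t(e),M)$, and it equals $\phi_n$ on $\mathcal G_n$. Let $m_n$ be a
median of $\widehat\phi_n$. By Talagrand's inequality, for every $\eps>0$,
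$$\PP\big(|\phi_n-m_n|\geq\eps n^{d-1}\big)\leq\PP(\mathcal G_n^c)
+4\exp\Big(-\frac{\eps^2\sqrt n}{4(\log n)^4}\Big).$$
The right-hand side is summable, so $(\phi_n-m_n)/n^{d-1}\to0$ a.s. As
$\phi_n/n^{d-1}$ is bounded in $L^2$, the numbers $m_n/n^{d-1}$ are bounded,
and this convergence holds in $L^1$ as well. By (\ref{mean}),
$m_n/n^{d-1}\to\phi_\Om$. Hence $\phi_n/n^{d-1}\to\phi_\Om$ almost surely.

\section{Positivity of $\phi_\Om$}

If $\Lambda(\{0\})\geq1-p_c(d)$, then $\nu\equiv0$ and $\phi_\Om=0$. Assume
now that $\Lambda(\{0\})<1-p_c(d)$, so that $\nu_{\min}>0$, and suppose that
$\I(F_k)\to0$ for some sets $F_k\subset\Om$. With an exact choice of
$U_1,U_2$, (\ref{extend}) gives
$$|D\one_{\widetilde{F_k}}|(W)\leq\I(F_k)/\nu_{\min}\longrightarrow0.$$
Let $g$ be a weak limit in $L^2(W)$ of a subsequence of
$\one_{\widetilde{F_k}}$. Its distributional gradient vanishes, so $g$ is
constant on the connected set $W$. However, $g=1$ on $U_1\sm\overline\Om$ and
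$g=0$ on $U_2\sm\overline\Om$, and these open sets are not empty because $\Om$
is Lipschitz. This contradiction shows that $\phi_\Om>0$, and completes the
proof of Theorem~\ref{main}.\hfill$\Box$

\end{document}
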